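\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\title[Isovariance at and beyond the Gap Hypothesis]{Isovariant homotopy equivalences at and beyond the edge of the Gap Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Straus--Browder theorem asserts that an equivariant homotopy equivalence of closed smooth $G$--manifolds deforms to an isovariant one under the Gap Hypothesis. For a semifree action on an $n$--manifold with $k$--dimensional fixed set, the hypothesis reads $n\ge 2k+2$. We prove that in codimension at least $3$ the inequality $n\geq 2k+2-r$ suffices if the inclusion of the fixed set is $r$--connected with $r\ge1$, and that this bound is sharp for every $r$. When $n=2k+2$ and no connectivity is assumed, we find a complete obstruction of Arf type. It is zero for groups of odd order, but not always for involutions. In fact we construct involutions which satisfy the Gap Hypothesis and are equivariantly, but not isovariantly, homotopy equivalent.
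\end{abstract}

\maketitle

The first section describes the problem and the earlier work on it. The results are stated in Section~\ref{main}, which can be read independently.

\section{Background}

An equivariant map is \emph{isovariant} if it preserves isotropy subgroups exactly. Isovariant homotopy equivalences are the natural input for stratified surgery, while equivariant ones are much easier to construct and recognize. The usual link between them is the \emph{Standard Gap Hypothesis}: whenever $B\subsetneq B'$ are components of fixed sets of isotropy subgroups, $\dim B'\ge 2\dim B+2$.

Unpublished work of Straus \cite{St} and Browder \cite{Br} shows that a condition of this kind allows one to deform equivariant homotopy equivalences into isovariant ones. Schultz \cite[Theorems 1.1 and 2.2]{Sc} states the result for closed oriented manifolds under the Standard Gap Hypothesis. He gives a homotopy theoretic argument for semifree actions, based on \cite{DuS}, and a surgery theoretic account appears in his manuscript \cite{Sc2}. For a semifree action on an $n$--manifold with $k$--dimensional fixed set, the stated range is $n\ge 2k+2$. Some extensions to $n=2k+1$ and $n=2k$, for groups of prime order, are announced in \cite[Section 6]{Sc}. More recently Kirstein and Kremer \cite{KK} derived the semifree case in the range $n\ge 2k+3$ from a theorem on equivariant Poincar\'e spaces, and they point out that this is one dimension short of the classical statement.

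\subsection*{Focus of this paper}

We shall consider two questions. The first is whether connectivity can replace the gap. This is suggested by embedding theory. For instance, Klein \cite{Kl} proves that an $r$--connected map from a $k$--dimensional to an $n$--dimensional Poincar\'e space admits a Poincar\'e embedding if $k\le n-3$ and $n\ge 2k+2-r$. We shall obtain the Straus--Browder conclusion under the same inequalities when $r\geq 1$. The fixed set may then have almost the dimension of the whole manifold.

The second question is what happens when $r=0$ and $n=2k+2$. Here the classical statement turns out to be false for involutions, and we shall identify the precise obstruction.

Several ingredients come from elsewhere. The stable approximation in Section~\ref{prelim} follows the intersection theory of Hatcher--Quinn \cite{HQ} and Klein--Williams \cite{KW}, and the passage back from stable to unstable data is in the spirit of \cite{Kl}. Morimoto \cite{Mo} discovered that involutions with $(m-1)$--dimensional fixed sets in a $2m$--manifold change the form parameter in equivariant surgery. The relations in our obstruction group have the same shape as those in Bak's study of a change of form parameter \cite[\S 11]{Bak}. The quadratic forms in Section~\ref{examples} are of the type used by Cappell \cite{Ca}, and the identities among them are familiar from the theory of generalized Arf invariants (cf.\ Clauwens \cite{Cl}).

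\section{Statements of main results}\label{main}

We work in the following setting. A finite group $G$ acts smoothly and effectively on closed connected $n$--manifolds $M$ and $N$. The singular sets $F\subset M$ and $F'\subset N$, consisting of the points with nontrivial isotropy, are nonempty submanifolds. Their components may have different dimensions. The largest is $k$, and we assume
\[ q=n-k\ \ge\ 3 .\]
Finally, $f\colon M\to N$ is an equivariant homotopy equivalence whose restriction $F\to F'$ is an isovariant homotopy equivalence. No orientability is assumed. For semifree actions, $F$ and $F'$ are the fixed sets and the condition on $f|F$ is automatic.

We say that $f$ \emph{can be made isovariant} if it is equivariantly homotopic rel $F$ to an isovariant homotopy equivalence.

\begin{thm}\label{A}
The map $f$ can be made isovariant in each of the following cases.
\begin{enumerate}
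\item[(i)] $n\ge 2k+3$.
\item[(ii)] The inclusion $F\subset M$ is $r$--connected, $r\ge1$, and $n\ge 2k+2-r$.
\end{enumerate}
\end{thm}

Part (i) is the known range and is included for completeness. The inclusion $F\subset M$ is always $0$--connected, so the case $r=0$ of the inequality in (ii) leaves only $n=2k+2$ to be considered.

Let $\Gamma$ be the group of all lifts of elements of $G$ to the universal covering $\wt N$. Let $\cX$ be the $\Gamma$--set of $k$--dimensional components of the preimage of $F'$ in $\wt N$. The subgroup $H_x\subset \Gamma$ fixing $x\in\cX$ pointwise acts freely on a normal sphere to $x$. Hence it contains at most one involution, which acts normally as $-1$. Denote this involution by $t_x$, and put $t_x=1$ if there is none. Define $\cA(N)$ to be the $\Z/2$--vector space generated by unordered pairs $\{x,y\}$ of elements of $\cX$, with relations
\[ \{x,x\}=0,\qquad \{\gamma x,\gamma y\}=\{x,y\}\quad(\gamma\in\Gamma),\qquad \{x,y\}=\{y,t_xy\}. \]

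\begin{thm}\label{B}
If $n=2k+2$, there is a class $o(f)\in\cA(N)$ such that the following are equivalent:
\begin{enumerate}
\item[(i)] $o(f)=0$;
\item[(ii)] $f$ is equivariantly homotopic to an isovariant map;
\item[(iii)] $f$ can be made isovariant.
\end{enumerate}
The group $\cA(N)$ is zero if $|G|$ is odd, and also if the action is semifree and $\pi_1N$ is a $2$--group.
\end{thm}

The next two results show that neither the obstruction nor the numerical bound can be removed.

\begin{thm}\label{C}
For every even $k\ge2$ there are closed connected oriented smooth $(2k+2)$--manifolds $M$ and $N$ with orientation preserving involutions, each with fixed set $S^k\sqcup S^k$, which are equivariantly homotopy equivalent but not isovariantly homotopy equivalent.
\end{thm}

These manifolds satisfy the Standard Gap Hypothesis. Thus Theorems 1.1 and 2.2 of \cite{Sc} need a correction in the extreme case, and for involutions the range in \cite{KK} cannot be enlarged without further hypotheses.

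\begin{thm}\label{D}
Let $G\ne1$ have odd order, and let $V$ be a real representation of dimension $q\notin\{0,2,4,8\}$ such that $G$ acts freely on $S(V)$. For $r\ge0$ let $M=S^{q-1}\times S^{\R^r\oplus V}$, with trivial action on the first factor. Then $F\subset M$ is $r$--connected and $n=2k+1-r$, and $M$ has an equivariant self homotopy equivalence which is not equivariantly homotopic to an isovariant map.
\end{thm}

By contrast, Theorems \ref{A} and \ref{B} apply to $S^j\times S^{\R^r\oplus V}$ for all $1\le j\le q-2$ and all $r$.

\subsection*{Application to nested isotropy subgroups}

The following covers, for example, actions of cyclic $p$--groups.

\begin{cor}\label{E}
Let $f\colon M\to N$ be an equivariant homotopy equivalence of closed smooth $G$--manifolds, and suppose the isotropy subgroups of $M$ are linearly ordered. For each isotropy subgroup $K$, and each component $B$ of $M^K$ containing points with isotropy $K$, let $B^s\subset B$ be the set of points with larger isotropy. Assume that whenever $B^s$ is nonempty it has codimension at least $3$, and that for some $r\ge0$ the inclusion $B^s\subset B$ is $r$--connected and
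\[ \dim B\ \ge\ 2\dim B^s+2-r, \]
with strict inequality if $r=0$ and $|G|$ is even. Then $f$ is equivariantly homotopic to an isovariant homotopy equivalence.
\end{cor}

\begin{proof}
Corresponding components of $M^L$ and $N^L$ have equal dimensions for every subgroup $L$. It follows that the two actions have the same isotropy subgroups, and that corresponding components have the same generic isotropy. These subgroups are normal, being linearly ordered and permuted by conjugation. If $K^+$ is the one following $K$, then $B^s=B\cap M^{K^+}$ is a submanifold.

Assume inductively that $f$ is an isovariant equivalence on $M^{K^+}$. For one $B$ in each orbit of components, apply Theorem \ref{A} or \ref{B} to the action of $G_B/K$ on $B$, where $G_B$ is the stabilizer of $B$. Nothing is needed if $B^s$ is empty. The resulting homotopies are fixed on $B^s$, and they extend equivariantly to $M$. This makes $f$ an isovariant equivalence on $M^K$.
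\end{proof}

\subsection*{Overview of the paper}

Section~\ref{prelim} turns the question into a lifting problem and solves a stable version of it. Section~\ref{modify} describes a way to change a partial solution along an immersed normal sphere, and uses it to prove Theorem~\ref{A}. Theorem~\ref{B} is proved in Section~\ref{extreme}, and Theorems \ref{C} and \ref{D} in Section~\ref{examples}. Section~\ref{final} contains some further remarks.

\section{Preliminary adjustments and stable compressions}\label{prelim}

Throughout Sections \ref{prelim}--\ref{extreme} the inclusion $F\subset M$ is $r$--connected, where $r\ge0$, and $n\ge 2k+2-r$. If we put
\[ \ell=q+r-2, \]
this inequality becomes $k\le\ell$.

Let $D$ and $D'$ be invariant closed tubular neighborhoods of $F$ and $F'$, and let $\nu'$ be the normal bundle of $F'$. Put
\[ C=M-\operatorname{Int}D,\qquad C'=N-\operatorname{Int}D',\qquad X=C/G. \]
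After a homotopy rel $F$, we may assume that $f|D$ factors through the projection $D\to F$. A lift of $f$ identifies $\Gamma$, $\cX$ and the groups $H_x$ with the corresponding objects for $M$. Since $q\ge3$, the preimage of $C$ in $\wt M$ is simply connected, so $\pi_1X=\Gamma$.

For $u\in M$ let $\Phi_u$ be the space of paths in $N$ from $f(u)$ to $N-F'$. For $u\in D$ let $S_u\subset\Phi_u$ consist of those paths which stay in $D'$. It has the homotopy type of a normal sphere to $F'$. These spaces form equivariant fibrations, and hence fibrations $\Phi$ over $X$ and $S$ over a collar of $\partial X$. A \emph{compression} of $f$ is a section of $\Phi$ over $X$ which lies in $S$ over $\partial X$.

For a space $A$, let $\ov A$ be the fiber of the map of spectra $\Sigma^\infty A_+\to\mathbb S$. Let $Z_u$ be the space of paths from $f(u)$ to $F'$. Excision in the contractible space of all paths starting at $f(u)$ gives a natural equivalence
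\begin{equation}\label{thom}
\ov\Phi_u\ \simeq\ \Sigma^{-1}Z_u^{\nu'},
\end{equation}
where the superscript denotes a Thom spectrum. Under this equivalence $\ov S_u$ corresponds to the contractible subspace of $Z_u$ consisting of paths in $D'$.

\begin{lem}\label{conn}
\begin{enumerate}
\item[(a)] $\Phi_u$ is $(q-2)$--connected. The group $\pi_{q-1}\Phi_u$ is a direct sum, over $x\in\cX$, of groups $\Z$ or $\Z/2$ generated by the classes $\beta_x$ of normal spheres.
\item[(b)] The pair $(\Phi_u,S_u)$ is $\ell$--connected.
\item[(c)] $H^i(X;L)=0$ for $i\ge n-r$ and all local coefficients $L$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\pi_i\Phi_u=\pi_{i+1}(N,N-F')$. So (a) follows from general position together with the Hurewicz and Thom isomorphisms in $\wt N$. The labelling of the summands depends on a lift of $u$ to $\wt M$.

For $r=0$, (b) follows from (a). For $r\ge1$ the space $Z_u$ is $(r-1)$--connected. By \eqref{thom}, $H_i(\Phi_u,S_u)$ is a twisted homology group of $(Z_u,\mathrm{pt})$ in degree $i+1-q$, so it vanishes for $i\le\ell$. Both spaces are simply connected, and (b) follows.

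The universal covering of $(X,\partial X)$ has the same homology as the preimage of $(M,F)$ in $\wt M$, by excision. This vanishes in degrees $\le r$, and (c) follows by Poincar\'e duality.
\end{proof}

Let $PA$ be the homotopy fiber over $1$ of $\Omega^\infty\Sigma^\infty A_+\to\Omega^\infty\mathbb S$. It is a torsor under $\Omega^\infty\ov A$, and a base point of $A$ identifies the natural map $A\to PA$ with $A\to\Omega^\infty\Sigma^\infty A$. We apply $P$ fiberwise. A \emph{stable compression} is a section of $P\Phi$ over $X$ together with a lift to $PS$ over $\partial X$.

A stable compression restricts to a stable map from the normal sphere at $p\in F$ to $S_p$. These spheres have the same dimension, because $f|F$ is a homotopy equivalence of closed manifolds. We call the degree of this map the \emph{fiber degree} at $p$.

\begin{lem}\label{degree}
Every stable compression has all fiber degrees equal to $\pm1$.
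\end{lem}

\begin{proof}
A stable compression gives stable maps $C_+\to(N-F')_+$ over $N$ and $\partial C_+\to(D'-F')_+$ over $D'$, compatible with each other and with $f$. In homology with coefficients in the orientation sheaf we obtain a commutative diagram
\[
\begin{CD}
H_n(M)@>>>H_n(M,C)@<\cong<<H_n(D,\partial C)\\
@V\cong VV@VVV@VVV\\
H_n(N)@>>>H_n(N,N-F')@<\cong<<H_n(D',D'-F').
\end{CD}
\]
Along the top row, the fundamental class goes to the sum of the fundamental classes of the components of $D$, and similarly along the bottom row. Since $f|F$ is bijective on components, each component of $D$ is mapped with degree $\pm1$. By the Thom isomorphism, this degree is a multiple of the fiber degree.
\end{proof}

The second half of the next statement is close to the recognition principles in \cite[Section 4]{DuS} and \cite{Sc2}.

\begin{prop}\label{reduce}
If $f$ is equivariantly homotopic to an isovariant map, then it has a compression. If $f$ has a compression, then it can be made isovariant.
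\end{prop}

\begin{proof}
An equivariant homotopy $f_t$ carries $F\times I$ into $F'$. Shrinking $D$ does not change the lifting problem, so we may assume that it carries $D\times I$ into $D'$. If $f_1$ is isovariant, the paths $t\mapsto f_t(u)$ form a compression.

Conversely, a compression is an equivariant homotopy of $f|C$ during which $\partial C$ stays in $D'$. Extend it over $D$, rel $F$ and inside $D'$, and then push radially away from $F'$. This deforms $f$ to a map of triads $(M;D,C)\to(N;D',C')$. By the covering homotopy property and a linear homotopy in the fibers, we may also assume that $f|D$ is the fiberwise cone on a map $\partial C\to\partial C'$ covering $f|F$. Now $f$ is isovariant.

By Lemma~\ref{degree}, $\partial C\to\partial C'$ is a homotopy equivalence. The map $C\to C'$ is an isomorphism on fundamental groups, and it is an isomorphism on the homology of universal coverings by the Mayer--Vietoris sequence. Since the actions on these spaces are free, both maps are equivariant homotopy equivalences. In particular $\partial C\to (f|F)^*\partial C'$ is an equivariant fiber homotopy equivalence.

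Choose an isovariant homotopy inverse $g$ of $f|F$ and an isovariant homotopy $gf|F\simeq 1$. By the last sentence, they are covered by a fiberwise equivariant map $\partial C'\to\partial C$ and a fiberwise equivariant homotopy. These extend isovariantly over $D'$ and $D\times I$ by coning. They extend over $C'$ and $C\times I$ because $(C,\partial C)\to(C',\partial C')$ is an equivalence on both terms. Thus $f$ has an isovariant left homotopy inverse. The same argument applies to this inverse, so $f$ is an isovariant homotopy equivalence.
\end{proof}

Let $Y=\bigl(\bigcup_{u\in C}Z_u\bigr)/G$, the orbit space of the homotopy pullback $C\times_NF'$. Constant paths give a map $\partial X\to Y$, which we treat as an inclusion. For $x,y\in\cX$, a normal sphere to $x$ maps to $Y$ as follows: each of its points is joined to the center of the normal disk, and then to $y$ by one fixed path in $\wt N$. We write $\langle x,y\rangle$ for the resulting $(q-1)$--dimensional homology class of $(Y,\partial X)$, which is defined up to sign.

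\begin{prop}\label{stable}
Stable compressions exist. If $r=0$ and $n=2k+2$, their homotopy classes form a torsor under a twisted homology group $H_{q-1}(Y,\partial X)$, and this group is generated by the classes $\langle x,y\rangle$.
\end{prop}

\begin{proof}
Write $\operatorname{Sec}$ for spectra of sections, and let $E$ be the homotopy pullback of
\[ \operatorname{Sec}(X;\ov\Phi)\longrightarrow\operatorname{Sec}(\partial X;\ov\Phi)\longleftarrow\operatorname{Sec}(\partial X;\ov S). \]
The obstruction to finding a stable compression lies in $\pi_{-1}E$. If it vanishes, the homotopy classes of stable compressions form a torsor under $\pi_0E$.

We use Poincar\'e duality for parametrized spectra \cite[Chapter 19]{MS}. For a spectrum $\mathcal E$ over a compact manifold $X$, it naturally identifies $\operatorname{Sec}(X,\partial X;\mathcal E)$ with the homology spectrum $H(X;\mathcal E\wedge S^{-TX})$. Likewise it identifies $\operatorname{Sec}(\partial X;\mathcal E)$ with $\Sigma H(\partial X;\mathcal E\wedge S^{-TX})$, and the connecting map corresponds to the inclusion of $\partial X$. The fiber sequence $\operatorname{Sec}(X,\partial X;\ov\Phi)\to E\to\operatorname{Sec}(\partial X;\ov S)$ and \eqref{thom} therefore give
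\begin{equation}\label{E1}
\begin{aligned}
E&\simeq\operatorname{cofiber}\bigl(H(\partial X;\ov S\wedge S^{-TX})\to H(X;\ov\Phi\wedge S^{-TX})\bigr)\\
&\simeq\Sigma^{-1}(Y,\partial X)^{\nu'-TX}.
\end{aligned}
\end{equation}
Over a component of $F'$ of dimension $k'$, the virtual bundle $\nu'-TX$ has rank $-k'$.

Since $f$ is a homotopy equivalence of pairs, $C\times_NF'\simeq C\times_MF$. The map $\partial C\to C\times_MF$ lies over $F$, and on homotopy fibers it is the inclusion $S_p\subset\Phi_p$ formed for the identity map of $M$. By Lemma~\ref{conn}(b), the pair $(Y,\partial X)$ is $\ell$--connected. As $k\le\ell$, it follows that $\pi_iE=0$ for $i<0$.

Now let $r=0$ and $k=\ell=q-2$. Components of dimension less than $k$ contribute nothing to $\pi_0E$. The Hurewicz and Thom isomorphisms identify $\pi_0E$ with the twisted $H_{q-1}$ of the remaining part of $(Y,\partial X)$. This is the lowest homology group, so it is generated by the images of the groups $H_{q-1}(\Phi_p)$ of the fibers just described. By Lemma~\ref{conn}(a) these images are generated by the classes $\langle x,y\rangle$.
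\end{proof}

\section{Modifications along normal spheres}\label{modify}

We shall use the following standard terminology. Suppose a section of a fibration with simply connected fibers is defined on a connected $d$--manifold except at finitely many interior points. At each such point it has an \emph{index} in $\pi_{d-1}$ of the fiber. The sum of the indices, taken in $H_0$ with coefficients twisted by the orientation character, is Poincar\'e dual to the top dimensional obstruction class.

\subsection*{The local construction}

Choose a point $p$ in a $k$--dimensional component of $F$ such that $H=G_p$ acts trivially on $F$ near $p$. Such points are dense. Let $V$ be the normal space at $p$, so that $H$ acts freely on $S(V)\cong S^{q-1}$. A \emph{patch} is a subset
\[ B=D^j\times S(V)/H \]
of one of two kinds. For $j=k$ it is the part of $\partial X$ over a small disk about $p$. For $j=k+1$ it is the product of that set with an interval inside the collar. Over $B$ we may identify $\Phi$ with $D^j\times(S(V)\times\Phi_p)/H$, and similarly for $S$. A section of $S$ over $B$ can then be deformed to one given by an $H$--map $\varphi\colon S(V)\to S_p$, independent of the coordinate in $D^j$.

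Assume $j\ge q-1$. Choose a small linear map $\sigma\colon V\to\R^j$ of maximal rank, and define
\[ \eta\colon S(V)\to B,\qquad \eta(v)=(\sigma(v),[v]). \]
This is an immersion, with normal bundle framed by $\R^j$. If $j\ge q$ it is an embedding.

Suppose $j=q-1$, so that $\ker\sigma$ is a line. There are no triple points, since a line meets a sphere at most twice. For $h\ne1$ the map $1-h$ is invertible. Hence $\sigma(v)=\sigma(hv)$ has exactly two solutions $\pm v$ on $S(V)$, and they are nondegenerate. They have opposite signs, being the zeros of a map $S^{q-1}\to\R^{q-1}$. The pairs $(h,v)$ and $(h^{-1},hv)$ describe the same double point. We conclude:
\begin{itemize}
\item each set $\{h,h^{-1}\}$ with $h\ne h^{-1}$ contributes two transverse double points of opposite signs;
\item the involution $t=-1$, if it lies in $H$, contributes exactly one.
\end{itemize}

Now suppose we are given a fibration over $B$ with simply connected fibers, a section $s$, and a class $\beta$ in $\pi_j$ of a fiber. Since $S(V)$ is simply connected, $\beta$ determines a class over each point of $S(V)$. Outside a small disk in $S(V)$, disjoint from the double points, choose a continuous family of representatives $\beta_v\colon D^j\to(\text{fiber})$ sending $\partial D^j$ to the value of $s$. Replace $s$ by $\beta_v$ on the normal disk to $\eta$ at $v$.

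The new section agrees with $s$ near $\partial B$, and it is defined except in finitely many small disks. One of these lies over the omitted disk in $S(V)$. Its index is the obstruction $\omega(\beta)$ to extending the family $\beta_v$ over all of $S(V)$. The others lie at the double points. At the double point $(h,v)$ the two tubes cross in a product $D^j\times D^j$ and carry the classes $\beta$ and $h^{-1}\beta$. So the index there is the Whitehead product $[\beta,h^{-1}\beta]$, multiplied by the sign of the intersection. These terms cancel in pairs when $h\ne h^{-1}$. The total index created is therefore
\begin{equation}\label{index}
\begin{cases}
\pm\omega(\beta)\pm[\beta,t\beta]&\text{if $j=q-1$ and $H$ contains an involution $t$,}\\
\pm\omega(\beta)&\text{otherwise.}
\end{cases}
\end{equation}

\subsection*{Proof of Theorem \ref{A}}

By Proposition~\ref{reduce} it suffices to find a compression. Start with a stable one, which exists by Proposition~\ref{stable}. By the Freudenthal theorem, the maps $S_u\to PS_u$ and $\Phi_u\to P\Phi_u$ are $(2q-3)$--connected. In case (i) we have $n\le2q-3$, so the stable compression lifts first over $\partial X$ and then over $X$.

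Consider case (ii), in which $F$ and $\partial X$ are connected. The obstructions to lifting the section of $P\Phi$ to $\Phi$ lie in groups $H^i(X;\pi_i(P\Phi,\Phi))$ with $i\ge 2q-2\ge n-r$. They vanish by Lemma~\ref{conn}(c), so we obtain a section $s$ of $\Phi$ over $X$.

For $u\in\partial X$ let $\Psi_u$ be the homotopy fiber of $S_u\to\Phi_u$ over $s(u)$. Let $\Psi_u^{\rm st}$ be the corresponding homotopy fiber of $PS_u\to P\Phi_u$. We have a section of $\Psi^{\rm st}$, and we need a section of $\Psi$. On $\pi_{i-1}$, the map $\Psi_u\to\Psi_u^{\rm st}$ is the composite
\[ \pi_i(\Phi_u,S_u)\longrightarrow\pi_i(\Phi_u/S_u)\longrightarrow\pi^s_i(\Phi_u/S_u). \]
The pair $(\Phi_u,S_u)$ is $\ell$--connected with $\ell\ge2$, and $S_u\simeq S^{q-1}$. By the theorem of Blakers and Massey \cite{BM}, the first map is bijective for $i\le\ell+q-2$ and surjective for $i=\ell+q-1$. In the latter degree its kernel is generated by the relative Whitehead products $[\beta,\iota]$, where $\beta\in\pi_{\ell+1}(\Phi_u,S_u)$ and $\iota$ generates $\pi_{q-1}S_u$. The second map is bijective for $i\le2\ell$, and $\ell+q-1\le2\ell$ because $r\ge1$.

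Now $\dim\partial X=k+q-1$. If $k<\ell$, the section of $\Psi^{\rm st}$ lifts and we are done. If $k=\ell$, it lifts on the complement of a point, and the index at that point has the form $[\beta,\iota]$. We must cancel its class in
\[ O'=H_0\bigl(\partial X;\pi_{n-2}\Psi\otimes\Z^w\bigr), \]
where $w$ is the orientation character.

Choose a patch $B\subset\partial X$ missing this point. Here $j=k\ge q-1$. After a homotopy of $s$, the section of $\Psi$ over $B$ consists of the constant paths at $\varphi(v)$, where $\varphi\colon S(V)\to S_p$ is an $H$--map. It has degree $\pm1$ by Lemma~\ref{degree}.

Apply the local construction to $\Psi$ and any class $\beta\in\pi_k\Psi=\pi_{k+1}(\Phi_p,S_p)$. A family $\beta_v$ defined on all of $S(V)$ amounts to a map
\[ (D^{k+1},S^k)\times S(V)\longrightarrow(\Phi_p,S_p) \]
which restricts to $\beta$ on $D^{k+1}\times\{v_0\}$ and to $\varphi$ on $\{*\}\times S(V)$. By the definition of the relative Whitehead product, $\omega(\beta)=\pm[\beta,\iota]$.

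Let $R'\subset O'$ be the subgroup generated by the elements \eqref{index}. Every element of $R'$ can be added to the total index. Indeed, we may repeat the construction over disjoint subdisks of $D^k$, and reflecting a subdisk changes the sign of its contribution. It remains to show that $R'$ contains every $[\beta,\iota]$. This is clear from \eqref{index} unless $k=q-1$ and $H$ contains an involution $t$, so assume both.

Write $\partial\beta=d(\beta)\iota$ in $\pi_{q-1}S_p$. By Lemma~\ref{conn}(a), the image of $d$ is $0$ or $2\Z$. Naturality of relative Whitehead products, applied to the evaluation map $(\operatorname{Cone}\Psi,\Psi)\to(\Phi_p,S_p)$, shows that the Whitehead product in $\Psi$ satisfies
\[ [\beta,\beta']_\Psi=\pm[\beta,\partial\beta']=\pm d(\beta')[\beta,\iota]. \]
Hence \eqref{index} equals $(\pm1\pm d(\beta))[\beta,\iota]$. In particular $[\beta,\iota]\in R'$ whenever $d(\beta)=0$.

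Modulo $\ker d$, it is enough to consider one class $\beta$ with $d(\beta)=2$. Put $z=[\beta,\iota]$. We have just seen that an odd multiple of $z$ lies in $R'$.
\begin{itemize}
\item If $k$ is odd, then $2[\beta,\beta]_\Psi=0$, so $4z=0$.
\item If $k$ is even, then $q$ is odd, so $t$ reverses both $\iota$ and the orientation of $\partial C$. Thus $z=[t\beta,\iota]$ in $O'$ and $d(\beta+t\beta)=0$. It follows that $2z=[\beta+t\beta,\iota]\in R'$.
\end{itemize}
In both cases $z\in R'$. We can therefore make the total index zero, and then $\Psi$ has a section over $\partial X$. Such a section deforms $s$ into a compression. \qed

\section{The obstruction in the extreme case}\label{extreme}

In this section $r=0$ and $n=2k+2$. Put $m=k+1=q-1$, so that $n=2m$.

We need the first step of the EHP sequence (see Milgram \cite[Chapter 1]{Mi}). If $A$ is $(m-1)$--connected and $m\ge2$, then $(PA,A)$ is $(2m-1)$--connected, and there is a natural isomorphism
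\[ W(A):=\pi_{2m}(PA,A)\ \cong\ (\pi_mA\otimes\pi_mA)\big/\bigl(\beta\otimes\beta'-(-1)^m\beta'\otimes\beta\bigr). \]
The boundary map $W(A)\to\pi_{2m-1}A$ sends $\beta\otimes\beta'$ to the Whitehead product $[\beta,\beta']$.

Let $s$ be a stable compression. Since $\dim\partial X=2m-1$, it lifts to $S$ over $\partial X$. The only obstruction to extending this lift over $X$ lies in $H^{2m}(X,\partial X;W(\Phi))$. Changing the lift over $\partial X$ changes the obstruction by an arbitrary element in the image of $H^{2m-1}(\partial X;W(S))$. By duality we obtain a class
\[ \kappa(s)\in O:=H_0(X;W(\Phi)\otimes\Z^w)\big/\operatorname{image}H_0(\partial X;W(S)\otimes\Z^w). \]
It depends only on the homotopy class of $s$, and it vanishes if and only if $s$ is homotopic to a compression.

Write $(x,y)\in O$ for the class of $\beta_x\otimes\beta_y$, which is defined up to sign. The image of the boundary term is generated by the elements $\beta_x\otimes\beta_x$. By Lemma~\ref{conn}(a), the group $O/2O$ is therefore generated by unordered pairs, subject only to $(x,x)=0$ and $(\gamma x,\gamma y)=(x,y)$.

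If $t=t_x\ne1$, then $t$ acts on the orientation of $\wt M$ by $(-1)^{m+1}$. It sends $\beta\otimes t\beta$ to $t\beta\otimes\beta=(-1)^m\beta\otimes t\beta$. Hence
\begin{equation}\label{two}
2\,(y,t_xy)=0\quad\text{in }O.
\end{equation}
This also holds if $t_x=1$, since $(y,y)=0$.

\begin{prop}\label{change}
For every stable compression $s$ and all $x,y\in\cX$, the two differences $\kappa(s\pm\langle x,y\rangle)-\kappa(s)$ are, in some order, the two elements $\pm(x,y)+(y,t_xy)$.
\end{prop}

\begin{proof}
Deform $s$ so that it lies in $S$ over a collar of $\partial X$, and in $\Phi$ outside one interior disk. Take a patch $B$ with $j=m$ in the collar, at a point $p$ below $x$. Then $H$ is identified with $H_x$. We may assume that $s$ is given over $B$ by an $H$--map $\varphi\colon S(V)\to S_p$. By Lemma~\ref{degree}, $\varphi$ represents $\pm\beta_x$ in $\Phi_p$.

Let $A$ be the $H$--space obtained from $S(V)$ by attaching a copy of $S^m$ at each point of one orbit. Then $\pi_mA$ is free abelian on the class $\iota$ of $S(V)$ and the translates $h\beta$ of the class $\beta$ of one attached sphere. Extend $\varphi$ to an $H$--map $\psi\colon A\to\Phi_p$ with $\psi_*\beta=\pm\beta_y$. Either sign may be chosen.

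Apply the local construction to $\beta$ and the tautological section of the bundle $D^m\times(S(V)\times A)/H$ over $B$. Here $\omega(\beta)=\pm[\beta,\iota]$, by the definition of the Whitehead product. Thus every index is a Whitehead product. We can extend the section over each singular disk as a section of $PA$ whose class in $W(A)$ is the corresponding tensor.

Composing with $\psi$ gives a stable compression $s'$ which equals $s$ outside $B$. By \eqref{index} and \eqref{two},
\[ \kappa(s')-\kappa(s)=\pm(x,y)+(y,t_xy), \]
and the sign changes when $\psi_*\beta$ is replaced by its negative.

It remains to identify $s'-s\in\pi_0E$. It is the image under $\psi$ of a section of $\ov A$ over $(B,\partial B)$. The retraction $A\to S(V)$ gives an equivariant splitting
\[ \ov A\ \simeq\ \ov{S(V)}\ \vee\ \Sigma^\infty(H_+\wedge S^m). \]
The first summand maps through $\ov S$, and $B$ lies in the collar. So this summand contributes zero to the cofiber in \eqref{E1}.

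The component in the second summand is a stable map $(D^m/\partial D^m)\wedge S(V)_+\to S^m$. By construction it has degree $\pm1$ on $D^m\times\{v\}$ for generic $v$. Its Poincar\'e dual in homology is thus the fundamental class of $S(V)$, up to sign. Under \eqref{thom}, the stable class of $\beta_y$ is the bottom cell over a point of $Z_p$ given by a path ending in $y$. Consequently the image of this component in $H_m(Y,\partial X)$ is $\pm\langle x,y\rangle$. This sign also changes with that of $\psi_*\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $R\subset O$ be the subgroup generated by the elements $(x,y)+(y,t_xy)$. By Propositions \ref{stable} and \ref{change} and equation \eqref{two}, the values of $\kappa$ on all stable compressions form exactly one coset of $R$. By \eqref{two} we also have $2O\subset R$, so $O/R=\cA(N)$. Define $o(f)$ to be this coset. Then $o(f)=0$ if and only if $f$ has a compression, and Proposition~\ref{reduce} gives the equivalence of (i), (ii) and (iii).

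If $|G|$ is odd, every $t_x$ is trivial, so $\{x,y\}=\{y,y\}=0$. Suppose the action is semifree and $|G|$ is even. Then all the $t_x$ project to the unique involution in $G$, so $t_xt_y\in\pi_1N$. Passing from $\{x,y\}$ to $\{y,t_xy\}$ replaces $t_xt_y$ by $(t_xt_y)^{-2}$. If $\pi_1N$ is a $2$--group, we eventually reach a pair with $t_x=t_y$. For such a pair $\{x,y\}=\{y,t_yy\}=\{y,y\}=0$.
\end{proof}

\section{Examples}\label{examples}

\subsection*{Proof of Theorem \ref{C}}

The idea is to find two pairs which define isomorphic quadratic forms but different elements of $\cA(N)$. The isomorphism will use an involution of $\wt N$ which has no fixed points.

\smallskip\noindent\emph{The manifold $N$.}
Let $\Gamma$ be the plane crystallographic group generated by the half turn $a$ about $(1,0)$, the half turn $c$ about $(1,1)$, and the reflection $b$ in the vertical axis. Its elements are the maps sending $(\xi_1,\xi_2)$ to
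\[ (\xi_1+4i,\ \xi_2+2j),\qquad(2+4i-\xi_1,\ 2j-\xi_2), \]
\[ (4i-\xi_1,\ \xi_2+2j),\qquad(\xi_1+2+4i,\ 2j-\xi_2), \]
with $i,j\in\Z$. The centers of its half turns are the points $(2i+1,j)$. Note that
\begin{equation}\label{rel}
aba=cbc,
\end{equation}
since both sides are the reflection in the line $\xi_1=2$.

Let $k\ge2$ be even. Let $\alpha\in O(2k+1)$ be diagonal, with $k+1$ entries $1$ and $k$ entries $-1$. Let the four types of elements act on $S^{2k}$ by $1$, $\alpha$, $-1$ and $-\alpha$ respectively. The diagonal action of $\Gamma$ on $\wt N=\R^2\times S^{2k}$ preserves orientation. The only nontrivial elements with fixed points are the half turns, and each fixes one sphere $S^k$ over its center.

The elements of the first and fourth types form a subgroup $K$ of index $2$, which acts freely on $\R^2$. Put $N=\wt N/K$ and $G=\Gamma/K$. Then $N$ is an $S^{2k}$--bundle over the Klein bottle, and $N^G=S^k\sqcup S^k$.

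We identify $\cX$ with the set of centers, so that $t_x$ is the half turn about $x$. Put $\chi\{x,y\}=1$ if $x\ne y$ and both points lie on one horizontal line of even height, and $\chi\{x,y\}=0$ otherwise. This function is $\Gamma$--invariant. If $x\ne y$, then $y$ and $t_xy$ are distinct and span the same line as $x$ and $y$. So $\chi$ defines a homomorphism $\cA(N)\to\Z/2$. Put
\[ x_1=(1,0),\qquad x_2=(-1,0),\qquad x_3=(1,1),\qquad x_4=(-1,1). \]
The corresponding involutions $t_1,\dots,t_4$ are $a$, $bab$, $c$, $bcb$, and
\begin{equation}\label{chi}
\chi\bigl(\{x_1,x_2\}+\{x_3,x_4\}\bigr)=1 .
\end{equation}

\smallskip\noindent\emph{Quadratic forms.}
The integer $m=k+1\ge3$ is odd. We use Wall's forms $\lambda$ and $\mu$ for immersed $m$--spheres with trivial normal bundle in an oriented $2m$--manifold with fundamental group $\Gamma$ \cite[Theorem 5.2]{Wl}. The form $\lambda$ is skew hermitian over $\Z\Gamma$, and $\mu$ takes values in $\Z\Gamma/\{g+\bar g\}$. They satisfy
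\[ \mu(\epsilon g)=\bar g\mu(\epsilon)g,\qquad \mu(\epsilon+\epsilon')=\mu(\epsilon)+\mu(\epsilon')+\lambda(\epsilon,\epsilon'). \]
Every involution $t$ satisfies $2t=0$ in the target of $\mu$.

For involutions $t,t'\in\Gamma$, let $Q(t,t')$ be the free module on $\epsilon,\epsilon'$ with
\[ \lambda(\epsilon,\epsilon')=1,\qquad\lambda(\epsilon,\epsilon)=\lambda(\epsilon',\epsilon')=0,\qquad\mu(\epsilon)=t,\qquad\mu(\epsilon')=t'. \]
The bases $(\epsilon,-\epsilon')$, $(\epsilon',-\epsilon)$ and $(\epsilon,\epsilon'+\epsilon t')$ show that $Q(t,t')$ is isomorphic to $-Q(t,t')$, to $Q(t',t)$ and to $Q(t,t'tt')$. Using \eqref{rel}, we get
\[ Q(a,bab)\cong Q(b,a)\cong Q(b,aba)=Q(b,cbc)\cong Q(b,c)\cong Q(c,bcb). \]
Hence $Q(t_1,t_2)\perp Q(t_3,t_4)$ has the form $Q\perp-Q$. Taking the diagonal, we obtain a basis $l_1,l_2,l_1^*,l_2^*$ such that $\lambda$ and $\mu$ vanish on the span of $l_1,l_2$ and $\lambda(l_i,l_j^*)=\delta_{ij}$.

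\smallskip\noindent\emph{The manifold $M$.}
Let $X'=C'/G$, so that $\pi_1X'=\Gamma$. In four disjoint patches take the immersed normal spheres $\eta_i\colon S^m\to X'$ of Section~\ref{modify}, with base paths chosen so that $\eta_i$ is a normal sphere to $x_i$. Each has trivial normal bundle and exactly one double point. Thus $\mu(\eta_i)=t_i$, and $\lambda(\eta_i,\eta_j)=0$ for all $i,j$.

Form
\[ X_1=X'\,\#\,(S^m\times S^m)\,\#\,(S^m\times S^m) \]
away from the patches, and let $e_1,e_2$ and $e_3,e_4$ be the standard spheres in the two summands. The immersed spheres $\epsilon_i=e_i-\eta_i$ span a copy of $Q(t_1,t_2)\perp Q(t_3,t_4)$. Since $m\ge3$, the classes $l_1,l_2$ are represented by disjoint embeddings of $S^m\times D^m$ in $X_1$.

Let $M_1$ be the corresponding equivariant connected sum of $N$ with four copies of $S^m\times S^m$, and let $f_1\colon M_1\to N$ be the collapse map. Form the fibration $\Phi$ for $f_1$. It has the section by constant paths, and it is a product over each summand. On the first summand, replace this section by a map to the fiber which is $\beta_{x_1}\vee\beta_{x_2}$ on $e_1\vee e_2$. The map is defined outside one small disk, where its index is $[\beta_{x_1},\beta_{x_2}]$. Do the same on the second summand with $\beta_{x_3}$ and $\beta_{x_4}$.

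This partial section deforms $f_1$, rel $D'$, to an equivariant map $f_2$ which is isovariant outside two orbits of disks. In $\pi_m(N-F')$ the map $f_2$ sends $e_i$ and $\eta_i$ to the same class. So it kills every $\epsilon_i$, and hence $l_1$ and $l_2$.

Perform equivariant surgery on the embeddings representing $l_1$ and $l_2$, which we may take disjoint from the disks. Extend $f_2$ over the new handles by maps into $N-F'$. We obtain a closed oriented $G$--manifold $M$ and an equivariant map $f\colon M\to N$ which is the identity on $D'$.

The map $f_2$ has degree one and is an isomorphism on fundamental groups. On universal coverings its only homology kernel is in degree $m$, and this kernel is the free $\Z\Gamma$--module on the $e_i$. Each $\eta_i$ is null homotopic in $M_1$, so the $\epsilon_i$ represent the same basis. We have performed surgery on half of a basis whose other half is dual to it, and such a surgery kills the kernel \cite[Chapter 5]{Wl}. Thus $f$ is a homotopy equivalence. It is the identity on fixed sets, so it is an equivariant homotopy equivalence.

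Constant paths give a compression of $f$ outside the two disks. The indices there are still $[\beta_{x_1},\beta_{x_2}]$ and $[\beta_{x_3},\beta_{x_4}]$, up to sign. This extends to a stable compression with $\kappa=\pm(x_1,x_2)\pm(x_3,x_4)$. Therefore
\[ o(f)=\{x_1,x_2\}+\{x_3,x_4\}, \]
which is nonzero by \eqref{chi}. By Theorem~\ref{B}, $f$ is not equivariantly homotopic to an isovariant map.

\smallskip\noindent\emph{Other equivalences from $M$ to $N$.}
We claim that every equivariant self equivalence $\phi$ of $N$ is equivariantly homotopic to an isovariant map. A lift of $\phi$ to $\R^2\times S^{2k}$ is equivariant with respect to an automorphism of $\Gamma$. By Bieberbach's theorem, this automorphism is conjugation by an affine map $L$, and $L$ permutes the centers. After a linear homotopy of the first coordinate, the lift has the form
\[ (\xi,z)\longmapsto(L\xi,\phi_\xi(z)). \]
If $\xi$ is a center, then $\phi_\xi$ commutes with $\alpha$ and has degree $\pm1$ on both $S^{2k}$ and $S^k$. By the equivariant Hopf theorem \cite[Theorem 8.4.1]{tD}, such maps are classified by these two degrees. So $\phi_\xi$ is equivariantly homotopic to a diagonal orthogonal map. Extend these homotopies equivariantly in the second coordinate. The resulting map is isovariant, which proves the claim.

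Suppose $g\colon M\to N$ were an isovariant homotopy equivalence, with homotopy inverse $g'$. Then $fg'$ would be equivariantly homotopic to an isovariant map $\phi$, and $f$ would be equivariantly homotopic to the isovariant map $\phi g$. This contradicts the previous step. \qed

\subsection*{Proof of Theorem \ref{D}}

The fixed set is $S^{q-1}\times S^r$, so the connectivity and the dimensions are as stated.

We first construct a $G$--map $\Lambda\colon S(V)\to\Omega^qS^V$ with values in a component of odd degree $d$. Here $0$ is the base point of $S^V$, and $G$ acts trivially on the loop coordinates. Since $G$ preserves the orientation of $V$, the associated bundle over $BG$ with fiber $\Omega^qS^V$ has a section of degree one over the $1$--skeleton. The obstruction to extending a section over the next skeleton is additive under loop sum, and it lies in a positive degree cohomology group of $G$. So it vanishes after we multiply the section by $|G|$. Continue up to the $(q-1)$--skeleton and pull back to $S(V)/G$. This gives $\Lambda$, with $d$ a power of $|G|$.

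Regard $\Lambda(v)$ as a family of loops $\Lambda(v,w)$ in $S^V$, indexed by $w\in S^{q-1}$. The sphere $S^V$ is the union of the rays from $0$ to $\infty$. Define $h_w\colon S^V\to S^V$ by sending the ray through $v$ to the loop $\Lambda(v,w)$ followed by that same ray. Extend $h_w$ to $S^{\R^r\oplus V}=S^{r-1}*S^V$ by taking the join with the identity. When $w$ is the base point, $h_w$ is equivariantly homotopic to the identity. Hence $f(w,z)=(w,h_w(z))$ is an equivariant homotopy equivalence of $M$.

The complement of $S^r$ in $S^{\R^r\oplus V}$ is $\R^{r+1}\times S(V)$. Let $\tau\in H_c^{r+1}(\R^{r+1})$, $\zeta\in H^{q-1}(S(V))$ and $\zeta'\in H^{q-1}(S^{q-1})$ be generators. The second coordinate $h$ of $f$ is a map of pairs $(M,F)\to(S^{\R^r\oplus V},S^r)$, and by construction
\[ h^*(\tau\zeta)=\tau\zeta\pm d\,\tau\zeta' . \]
This formula is unchanged by an equivariant homotopy of $f$.

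If $f$ were equivariantly homotopic to an isovariant map, the second coordinate of that map would restrict to a proper map
\[ h'\colon S^{q-1}\times\R^{r+1}\times S(V)\longrightarrow\R^{r+1}\times S(V) \]
satisfying the same formula. Now $h'^*\tau$ is a multiple of $\tau$, and $h'^*\zeta$ is a combination of $\zeta$ and $\zeta'$. The formula forces $h'^*\zeta=\pm\zeta\pm d\zeta'$. We would thus have a map $S^{q-1}\times S^{q-1}\to S^{q-1}$ of bidegree $(\pm d,\pm1)$. Its Hopf construction has odd Hopf invariant, which is impossible for $q\ne2,4,8$ by Adams \cite{Ad}. \qed

\section{Final remarks}\label{final}

\subsection*{Comparison with earlier statements}

The proof of \cite[Proposition 4.2]{Sc} uses the assertion that, for a fixed component $N_\alpha$ of codimension $q$, the map
\[ \pi_i\bigl(D(N_\alpha),S(N_\alpha)\bigr)\longrightarrow\pi_i\bigl((N-N^G)\cup N_\alpha,\ N-N^G\bigr) \]
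is bijective for $i\le2q-3$. If the preimage of $N_\alpha$ in $\wt N$ is disconnected, this already fails for $i=q$, by the computation in Lemma~\ref{conn}(a). The group $\cA(N)$ is built from these additional summands. Theorem~\ref{C} concerns the statement as formulated in \cite{Sc}; we make no claim about the exact hypotheses used in the unpublished sources.

For $r=1$, Theorem~\ref{D} gives actions of groups of odd prime order on simply connected manifolds, with connected fixed set and $n=2k$, for which the conclusion fails. So an extension to $n=2k$ of the kind announced in \cite[Section 6]{Sc} needs some further assumption.

\subsection*{Compact Lie groups}

Let a compact Lie group $G$ of dimension $d$ act semifreely, with $q\ge3$ and $F\subset M$ $r$--connected, $r\geq 0$. Then $f$ can be made isovariant whenever
\[ n+d\ \ge\ 2k+3-r. \]
To see this, note that $X$ now has dimension $n-d$. Lemma~\ref{conn}(c) holds for $i\ge n-d-r$, by the Serre spectral sequence of $C\to X\to BG$. The virtual bundle in \eqref{E1} has rank at least $d-k$, and $k-d<\ell$. Hence stable compressions exist. If $r=0$, then $\dim X\le2q-3$, and the argument for Theorem~\ref{A}(i) applies. If $r\ge1$, then $\dim\partial X\le\ell+q-2$, and the argument for the case $k<\ell$ of Theorem~\ref{A}(ii) applies. In particular, for $d>0$ the inequality $n\ge2k+2-r$ suffices for every $r\ge0$, with no exceptional case.

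\subsection*{Remaining questions}

We have not treated actions whose singular set fails to be a submanifold. The role of $S_u$ is then played by the complement of an arrangement of subspaces, and a connectivity hypothesis would presumably have to involve the intersections of the strata. Theorem~\ref{D} proves sharpness for every $r$, but only for the groups and codimensions listed there. Finally, we have not determined which elements of $\cA(N)$ occur as obstructions $o(f)$.

\begin{thebibliography}{DuS}

\bibitem[Ad]{Ad} J.\,F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

\bibitem[Bak]{Bak} A. Bak, \emph{$K$--theory of forms}, Ann. of Math. Studies 98, Princeton, 1981.

\bibitem[BM]{BM} A.\,L. Blakers and W.\,S. Massey, \emph{The homotopy groups of a triad. III}, Ann. of Math. 58 (1953), 409--417.

\bibitem[Br]{Br} W. Browder, unpublished work on isovariant homotopy equivalence, described in \cite{Sc}.

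\bibitem[Ca]{Ca} S.\,E. Cappell, \emph{On connected sums of manifolds}, Topology 13 (1974), 395--400.

\bibitem[Cl]{Cl} F.\,J.-B.\,J. Clauwens, \emph{$L$--theory and the Arf invariant}, Invent. Math. 30 (1975), 197--206.

\bibitem[tD]{tD} T. tom Dieck, \emph{Transformation groups and representation theory}, Lecture Notes in Math. 766, Springer, 1979.

\bibitem[DuS]{DuS} G. Dula and R. Schultz, \emph{Diagram cohomology and isovariant homotopy theory}, Mem. Amer. Math. Soc. 110 (1994), no.~527.

\bibitem[HQ]{HQ} A. Hatcher and F. Quinn, \emph{Bordism invariants of intersections of submanifolds}, Trans. Amer. Math. Soc. 200 (1974), 327--344.

\bibitem[KK]{KK} D. Kirstein and C. Kremer, \emph{Semifree isovariant Poincar\'e spaces and the gap condition}, arXiv:2510.23318.

\bibitem[Kl]{Kl} J.\,R. Klein, \emph{Poincar\'e duality embeddings and fibrewise homotopy theory, II}, Q. J. Math. 53 (2002), 319--335.

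\bibitem[KW]{KW} J.\,R. Klein and E.\,B. Williams, \emph{Homotopical intersection theory, I}, Geom. Topol. 11 (2007), 939--977.

\bibitem[MS]{MS} J.\,P. May and J. Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem[Mi]{Mi} R.\,J. Milgram, \emph{Unstable homotopy from the stable point of view}, Lecture Notes in Math. 368, Springer, 1974.

\bibitem[Mo]{Mo} M. Morimoto, \emph{Bak groups and equivariant surgery}, $K$--Theory 2 (1989), 465--483.

\bibitem[Sc]{Sc} R. Schultz, \emph{Isovariant mappings of degree 1 and the Gap Hypothesis}, Algebr. Geom. Topol. 6 (2006), 739--762; arXiv:0904.0599.

\bibitem[Sc2]{Sc2} R. Schultz, \emph{Gap Hypotheses and equivariant homotopy equivalences}, manuscript, University of California, Riverside.

\bibitem[St]{St} S.\,H. Straus, PhD thesis, University of California, Berkeley, 1972.

\bibitem[Wl]{Wl} C.\,T.\,C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

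\end{thebibliography}

\end{document}
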